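\documentclass[parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\var}{var}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\RP}[1]{\mathbb{RP}^{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\comp}{\mathcal{C}}
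\newcommand{\Half}{\mathcal{H}}
\newcommand{\cHalf}{\overline{\mathcal{H}}}
\newcommand{\cone}{\mathfrak{c}}
\newcommand{\Up}{U^{>0}}
\newcommand{\Un}{U^{\geq 0}}
\newcommand{\Gro}{\mathrm{Gr}^+}
\newcommand{\ival}[2]{(\!(#1,#2)\!)}
\newcommand{\cycle}[3]{\overrightarrow{#1#2#3}}

\title{Polygon presentations and halfspaces for positive representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize $\Theta$-positive representations of surface groups, closed surfaces included, by a finite configuration of flags attached to a right-angled polygon. We then show that every balanced thickening in a flag manifold is enclosed in a system of semialgebraic halfspaces, and that these halfspaces cut out a fundamental domain for the corresponding domain of discontinuity. For a closed surface of genus $g$, $8g-4$ halfspaces suffice. For $\PGL(n,\bR)$ they can be chosen polyhedral in every flag manifold when $n$ is even, and there are polyhedral ones in the Grassmannian of oriented planes when $n$ is odd.
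\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Gamma\subset\PSL(2,\bR)$ be the fundamental group of a hyperbolic surface of finite type and negative Euler characteristic, and let $\Lambda\subset\RP1$ be its limit set. Hitchin representations \cite{Lab}, the positive representations of Fock and Goncharov \cite{FG} and maximal representations \cite{BIW} all carry an equivariant map from $\Lambda$ to a flag manifold which respects a cyclic structure. The notion of $\Theta$-positivity of Guichard and Wienhard \cite{GW} unifies these examples. Throughout, $G$ is a simple Lie group with a $\Theta$-positive structure, in the adjoint form specified in Section~\ref{sec:theta}, and $G/P$ is the associated flag manifold. We call $\rho\colon\Gamma\to G$ \emph{positive} if there is an equivariant positive map $\Lambda\to G/P$, not necessarily continuous.

Burelle and Treib \cite{BT} proved that, for surfaces with boundary, the positive representations into $\PSL(n,\bR)$ are the Schottky groups of a partial cyclic order on oriented flags. In the purely hyperbolic case they obtained polyhedral fundamental domains in two spaces, $\RP{2k-1}$ and $S^{4k+2}$. Their earlier paper \cite{BTmax} treats maximal representations in the same spirit. In this paper we extend these results to closed surfaces, to all positive structures, and to the domains of discontinuity of all balanced thickenings.

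Schottky groups are free, so closed surfaces require another model. We use a fundamental polygon $\Pi$ for $\Gamma$ whose angles in $\mathbb H^2$ are all right. A Schottky domain is such a polygon, with no vertices in $\mathbb H^2$, and a closed surface of genus $g$ is obtained from a right-angled $(8g-4)$-gon. Extend each side of $\Pi$ to a complete geodesic. A \emph{presentation of $\rho$ modeled on $\Pi$} assigns cyclically ordered flags to the finitely many endpoints of these geodesics, compatibly with the side pairings (Definition~\ref{def:presentation}). The flags lie in a finite cover $\cF$ of $G/P$ which carries a partial cyclic order.

\begin{Thm}\label{thm:A}
Let $\Pi$ be a right-angled fundamental polygon for $\Gamma$. A representation $\rho\colon\Gamma\to G$ is positive if and only if it has a presentation modeled on $\Pi$.
\end{Thm}

\begin{Rem}
For closed surfaces, it follows that positivity can be tested on one explicit tuple of $16g-8$ attracting flags (Corollary~\ref{cor:closed}).
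\end{Rem}

Now let $X$ be a flag manifold of $G$, possibly oriented. A \emph{balanced thickening} assigns to each $F\in\cF$ a union of Schubert varieties $T(F)\subset X$. Removing the thickened limit set of an Anosov group leaves a cocompact domain of discontinuity \cite{GWDoD,KLP,ST}. A \emph{system of halfspaces} assigns to each interval $I\subset\cF$ an open set $\Half(I)\subset X$, with closure $\cHalf(I)$, such that:
\begin{itemize}
\item $g\Half(I)=\Half(gI)$ for all $g\in G$;
\item the complement of $\Half(I)$ is $\cHalf(-I)$, where $-I$ is the opposite interval;
\item $\cHalf(J)\subset\Half(I)$ whenever $J$ is strictly nested in $I$.
\end{itemize}
The system \emph{encloses} $T$ if $T(F)\subset\Half(I)$ whenever $F\in I$. In \cite{BT}, $\Half(I)$ is just the union of the $T(F)$ with $F\in I$. In other flag manifolds, these unions for $I$ and $-I$ can miss an open set, and the difficulty is to divide that set between the two sides. This turns out to be always possible.

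\begin{Thm}\label{thm:B}
Every balanced thickening in $X$ is enclosed in a system of semialgebraic halfspaces. Conversely, every system of halfspaces in $X$ encloses exactly one balanced thickening.
\end{Thm}

A presentation determines an interval $I_s$ for each side $s$ of $\Pi$, as well as a boundary map $\xi\colon\Lambda\to\cF$.

\begin{Thm}\label{thm:C}
Let $\rho\colon\Gamma\to G$ be a positive representation with a presentation modeled on $\Pi$, and let $\Half$ be a system of halfspaces enclosing the balanced thickening $T$. Set
\[D=X-\bigcup_s\Half(I_s).\]
Then $D\cap\Omega$ is a locally finite fundamental domain for a properly discontinuous action of $\Gamma$ on the open set $\Omega\subset X$ defined in \eqref{eq:Omega}. If $\xi$ is continuous, then
\[\Omega=X-\bigcup_{z\in\Lambda}T(\xi(z)).\]
If $\Gamma$ has no parabolic elements, then $\xi$ is continuous and $D$ is a compact subset of $\Omega$.
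\end{Thm}

Thus a single halfspace, chosen once for $G$ and $T$, serves for all surfaces and all positive representations. The continuous case includes the cusped Hitchin representations of \cite{CZZ}. When $\xi$ is discontinuous we do not claim that $\Omega$ is maximal.

For $G=\PGL(n,\bR)$, we call a system \emph{polyhedral} if the standard closed halfspace is the closure of a union of regions defined by the signs of Pl\"ucker coordinates. In projective space, these regions are the orthants.

\begin{Thm}\label{thm:D}
If $n$ is even, every balanced thickening in a manifold of unoriented partial flags in $\bR^n$ is enclosed in a polyhedral system. If $n\geq3$ is odd, the Grassmannian $\Gro(2,n)$ of oriented planes carries a polyhedral system.
\end{Thm}

For $n\geq5$, every cocompact domain of discontinuity of a Hitchin representation in an unoriented flag manifold comes from a balanced thickening \cite{Ste}. All of these domains therefore have a fundamental domain cut out by $8g-4$ halfspaces, polyhedral if $n$ is even. The odd case includes the dimensions $n=4k+1$, for which \cite{BT} gives no fundamental domain. The first assertion of Theorem~\ref{thm:D} fails for $n=3$ (Example~\ref{ex:three}).

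Several earlier results are close to ours. For ideal polygons, Theorem~\ref{thm:A} is essentially contained in \cite{FG,BT,GRW}. Hitchin representations of closed surfaces are described by finitely many invariants in \cite{BD}. Flamm, Tholozan, Wang and Zhang \cite{FTWZ} prove that positivity is a semialgebraic condition by cutting along simple closed curves, and they study boundary maps in great generality. Davalo and Riestenberg \cite{DR} obtain finite-sided fundamental domains in flag manifolds from Finsler Dirichlet domains. Their method is not limited to surface groups. On the other hand, it applies to Anosov groups whose limit cone avoids certain hyperplanes and to the corresponding metric thickenings, and it does not prescribe the number of sides. The halfspaces of \cite{BT} have also been applied to affine actions of free groups in \cite{BZ}.

Three ideas used below come from elsewhere. Locating a point by orienting all walls of a tiling follows Sageev \cite{Sag}. The lexicographic comparison in Appendix~\ref{app} is modeled on work of Ramakrishnan and Steinhorn \cite{RS}. Our replacement for sign variation uses the cohomological index of Fadell and Rabinowitz \cite{FR}; the maximal sign variation in a subspace was studied by Karp \cite{Kar}.

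\section{Preliminaries}

\subsection{Partial cyclic orders}

A \emph{partial cyclic order} is a relation on triples such that $\cycle abc$ implies $\cycle bca$ and excludes $\cycle cba$, and such that $\cycle abc$ and $\cycle acd$ imply $\cycle abd$. A tuple is a \emph{cycle} if all its ordered subtriples are in the relation. A map is \emph{increasing} if it preserves the relation.

By the axioms, $(a,x_1,\dots,x_m)$ is a cycle as soon as $\cycle a{x_i}{x_{i+1}}$ for all $i$. This gives the \emph{gluing rule}: if $(a,x_1,\dots,x_p,b)$ and $(b,y_1,\dots,y_q,a)$ are cycles, then so is $(a,x_1,\dots,x_p,b,y_1,\dots,y_q)$.

An \emph{interval} is a nonempty set $I=\ival ad=\{x\mid\cycle axd\}$, always taken together with its ordered endpoints. Its opposite is $-I=\ival da$. For $J=\ival bc$, we write $J\Subset I$ and say that $J$ is \emph{strictly nested} in $I$ if $(a,b,c,d)$ is a cycle. We write $J\sqsubseteq I$ if we also allow $b=a$, or $c=d$, or both. By the gluing rule, $J\sqsubseteq I$ implies $J\subset I$. Both relations are transitive and are reversed by passing to opposites, and a chain containing a strict nesting is strict.

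\subsection{Positive structures}\label{sec:theta}

Let $\mathfrak g$ be a real simple Lie algebra with a positive structure relative to a set $\Theta$ of simple restricted roots. Let $G$ be the group of automorphisms of $\mathfrak g$ acting trivially on the restricted Dynkin diagram. For $\mathfrak{sl}(n,\bR)$ this is $\PGL(n,\bR)$. Let $P=LU$ be the standard parabolic subgroup of type $\Theta$, with unipotent radical $U$, and let $A=\exp\mathfrak a\subset L$ be the connected maximal split torus. Let $f^+,f^-\in G/P$ be the flags fixed by $P$ and by its opposite.

Each $\alpha\in\Theta$ determines an $L$-irreducible subspace $\mathfrak u_\alpha$ of the Lie algebra of $U$. The positive structure provides a closed convex cone $c_\alpha\subset\mathfrak u_\alpha$ which has nonempty interior and contains no line. Let $\Un$ be the semigroup generated by the sets $\exp c_\alpha$, and let $\Up$ be its interior. We use the following results of \cite{GW}; see also \cite[Section 2]{GLW}.
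\begin{enumerate}[label=(P\arabic*)]
\item $\Un$ is the closure of $\Up$, both $\Un\Up$ and $\Up\Un$ lie in $\Up$, and the identity component $L^\circ$ normalizes $\Up$.
\item There is a sequence $\alpha_1,\dots,\alpha_N$ in $\Theta$, containing every element, such that $(v_i)\mapsto\exp v_1\cdots\exp v_N$ maps $\prod c_{\alpha_i}$ onto $\Un$ and $\prod\Int c_{\alpha_i}$ onto $\Up$.
\item $\Up f^-$ is a connected component of the set of flags transverse to $f^+$ and $f^-$.
\item There is a homomorphism $\varphi\colon\PSL(2,\bR)\to G$ such that $n_t=\varphi\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)\in\Up$ for $t>0$, and $Z=d\varphi\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)\in\mathfrak a$ takes the value $2$ on $\Theta$ and $0$ on the other simple roots.
\end{enumerate}
A tuple in $G/P$ is \emph{positive} if it is in the $G$-orbit of $(f^-,u_1f^-,\dots,u_1\cdots u_mf^-,f^+)$ for some $u_i\in\Up$. A map from a subset of $\RP1$ is \emph{positive} if it sends cyclically ordered tuples to positive tuples.

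Let $\pi\colon U\to\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha$ be the projection of the logarithm. It is an $L$-equivariant homomorphism. Put $\cone=\bigoplus c_\alpha$ and write $\lambda\leq\mu$ if $\mu-\lambda\in\cone$. By (P2), $\pi(\Up)=\Int\cone$. Since $\cone$ contains no line, (P2) also shows that
\[U(\lambda)=\{u\in\Un\mid\pi(u)\leq\lambda\}\]
is compact and converges to $\{1\}$ as $\lambda\to0$ in $\cone$.

\subsection{Right-angled polygons}\label{sec:polygons}

Let $\Gamma$ be a torsion-free, nonelementary Fuchsian group. A \emph{right-angled fundamental polygon} is a closed convex fundamental polygon $\Pi\subset\mathbb H^2$ with finitely many sides, paired by $\Gamma$, whose angle at each vertex in $\mathbb H^2$ is $\pi/2$. For a noncompact surface, cutting along disjoint complete geodesics gives one with no vertices in $\mathbb H^2$. For a closed surface of genus $g$, the regular right-angled $(8g-4)$-gon is one for a suitable hyperbolic metric \cite{AF}. Positivity of a representation of a closed surface group does not depend on the metric.

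The translates of $\Pi$ are called \emph{tiles}. Four tiles meet at each vertex, so their sides line up into a locally finite family of complete geodesics, the \emph{walls}. Two walls which meet are orthogonal, and distinct tiles are separated by a wall. A \emph{half-plane} will always be a closed half-plane $h$ bounded by a wall, and $-h$ denotes the other one. For a side $s$ of $\Pi$, let $\gamma_s\Pi$ be the tile across $s$, and let $h_s$ be the half-plane which contains $\gamma_s\Pi$ and has $s$ in its boundary.

\begin{Lem}\label{lem:walls}
\begin{enumerate}
\item Every half-plane not containing $\Pi$ lies in some $h_s$.
\item Every finite set of tiles lies in a convex finite union of tiles.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $\ell$ be the wall of the half-plane $h$. Drop the perpendicular from an interior point of $\Pi$ to $\ell$. It reaches $\partial\Pi$ at a point $r$ of some side $s$, and its foot lies in $h_s$. If the wall of $s$ crossed $\ell$, it would be a second perpendicular to $\ell$ through $r$. So this wall equals $\ell$ or is disjoint from it, and in both cases $h\subset h_s$.

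(ii) Intersect all half-planes containing the given tiles. A tile in the intersection is determined by its position relative to the finitely many walls which separate two of the given tiles.
\end{proof}

Let $E$ be the set of endpoints of walls. It is a finite union of $\Gamma$-orbits. We recall from \cite[Chapters 9 and 10]{Bea} that every limit point is conical or parabolic, that $E$ contains all parabolic points, and that the closure of $\Pi$ contains no conical point. Here $z$ is \emph{conical} if there are $y\neq z'$ in $\Lambda$ and $\gamma_m\in\Gamma$ such that $\gamma_m^{-1}z\to z'$ and $\gamma_m\to z$ locally uniformly on $\RP1-\{y\}$.

A \emph{gap} is a component of $\RP1-\Lambda$. Its stabilizer is infinite cyclic. The set $E$ meets every gap, since otherwise the convex hull of the gap would lie in one tile.

\section{Oriented flags for a positive structure}

For $\PSL(n,\bR)$, the results of this section have counterparts in \cite[Section 3]{BT}. In general, our intervals are lifts of the diamonds of \cite{GW,GLW}. We give the proofs in the form needed later.

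\subsection{The partial cyclic order}

Let $L_+$ be the normalizer of $\Up$ in $L$. It has finite index and preserves $\cone$. The space of \emph{oriented flags} is $\cF=G/P_+$, where $P_+=L_+U$. Put
\[w=\varphi\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad F_\infty=P_+,\qquad F_t=n_twF_\infty\quad(t\in\bR).\]
Then $w^2=1$, and $t\mapsto F_t$ is a $\varphi$-equivariant map $\RP1\to\cF$. A pair is \emph{oriented transverse} if it lies in the $G$-orbit of $(F_0,F_\infty)$. This condition is open and symmetric. Let $\comp(F)$ be the set of flags oriented transverse to $F$. The set $\comp(F_\infty)=UF_0$ is a copy of $U$, and it projects homeomorphically to its image in $G/P$.

\begin{Lem}\label{lem:components}
The stabilizer of $(F_0,F_\infty)$ is $L_+$. The sets $\Up F_0$ and $(\Up)^{-1}F_0$ are connected components of $\comp(F_0)\cap\comp(F_\infty)$, and $w$ exchanges them.
\end{Lem}
\begin{proof}
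The flag $uf^-$ is transverse to $f^-$ exactly when $u^{-1}f^-$ is. Hence $(\Up)^{-1}f^-$ is also a component as in (P3). The two components contain $n_1f^-$ and $n_{-1}f^-$ respectively, so $w$ exchanges them. Each has stabilizer $L_+$ in $L$. Since $\Ad(w)Z=-Z$, the element $w$ normalizes $L$, and therefore also $L_+$. The first claim follows.

The oriented flags lying over flags transverse to $f^-$ form a disjoint union of open $wUw$-orbits, one of which is $\comp(F_0)$. The connected sets $(\Up)^{\pm1}F_0$ lie in this union and contain $F_{\pm1}\in\comp(F_0)$, so they lie in $\comp(F_0)$. They are components of $\comp(F_0)\cap\comp(F_\infty)$ because their projections are components. Finally, $wF_1=F_{-1}$.
\end{proof}

\begin{Prop}
The triples $g(F_0,uF_0,F_\infty)$ with $g\in G$ and $u\in\Up$ define an open, $G$-invariant partial cyclic order on $\cF$. For $u,v\in U$,
\begin{equation}\label{eq:chart}
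(F_\infty,uF_0,vF_0)\text{ is a cycle}\iff u^{-1}v\in\Up.
\end{equation}
\end{Prop}
\begin{proof}
The relation is open because $\Up$ and oriented transversality are. By Lemma~\ref{lem:components}, the flags of such a triple are pairwise oriented transverse, $\ival{F_0}{F_\infty}=\Up F_0$ and $\ival{F_\infty}{F_0}=(\Up)^{-1}F_0$. Translating by $U$, each of the triples $(uF_0,vF_0,F_\infty)$ and $(F_\infty,uF_0,vF_0)$ is in the relation exactly when $u^{-1}v\in\Up$. This proves cyclicity and \eqref{eq:chart}. Transitivity and asymmetry hold because $\Up$ is a semigroup not containing $1$.
\end{proof}

In particular, $t\mapsto F_t$ is increasing, and the positive tuples in $G/P$ are the projections of cycles.

\begin{Lem}\label{lem:lift}
A positive map to $G/P$, defined on at least three points, has a unique increasing lift to $\cF$. If the map is equivariant or continuous, then so is the lift.
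\end{Lem}
\begin{proof}
Suppose that the cycles $g(F_0,uF_0,F_\infty)$ and $g'(F_0,u'F_0,F_\infty)$ have the same projection. Then $g^{-1}g'$ lies in $L$ and preserves the component $\Up f^-$, so it lies in $L_+$. The first flags of the two cycles thus agree, and by cyclicity so do the others. Hence the lifts over finite subsets are unique and fit together. Equivariance follows from uniqueness. For continuity, note that the lift locally takes values in a single set $\comp(F)$.
\end{proof}

\subsection{Nested intervals}

Let $J$ be an interval with $F_\infty\in-J$. Then $J=\ival{uF_0}{vF_0}$ with $u^{-1}v\in\Up$, and we define the \emph{length} $\lambda(J)=\pi(u^{-1}v)\in\Int\cone$. Length is additive under subdivision. By \eqref{eq:chart},
\begin{equation}\label{eq:box}
\overline J\subset u\,U(\lambda(J))\,F_0.
\end{equation}

\begin{Lem}\label{lem:proper}
If $J\Subset I$, then $\overline J\subset I$.
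\end{Lem}
\begin{proof}
Normalize $I=\ival{F_0}{F_\infty}$. Then $u\in\Up$ in \eqref{eq:box}, and (P1) applies.
\end{proof}

\begin{Def}
Intervals $J_m$ \emph{shrink to} $F$ if both endpoints converge to $F$ and some point of $\comp(F)$ lies in every $-J_m$.
\end{Def}

\begin{Lem}\label{lem:shrink}
Let $J_m$ shrink to $F$. Then every neighborhood of $F$ contains $J_m$ for large $m$, and every compact subset of $\comp(F)$ lies in $-J_m$ for large $m$.
\end{Lem}
\begin{proof}
Normalize the common point of the $-J_m$ to be $F_\infty$. Then $\lambda(J_m)\to0$, and \eqref{eq:box} gives the first claim. A compact subset of $\comp(F)$ lies in a connected compact subset containing $F_\infty$. For large $m$, the latter is oriented transverse to both endpoints of $J_m$. By Lemma~\ref{lem:components}, it lies in $-J_m$.
\end{proof}

\begin{Prop}\label{prop:contraction}
Let $I'\Subset I$, and let $g_m\in G$ satisfy $g_{m+1}I\sqsubseteq g_mI'$ for all $m\geq0$. Then the intervals $g_mI$ shrink to a flag which belongs to all of them.
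\end{Prop}
\begin{proof}
Choose $J$ with $I'\Subset J\Subset I$. If $g^{-1}F_\infty\in-J$, then $\lambda(gJ)-\lambda(gI')\in\Int\cone$, so
\[\kappa\lambda(gJ)-\lambda(gI')\in\Int\cone\]
for some $\kappa<1$. Multiplying $g$ on the left by an element of $P_+$ applies one linear automorphism of $\cone$ to both lengths. For fixed $\kappa$, the displayed condition is therefore an open condition on $g^{-1}F_\infty$. The closure of $-I$ is compact in $-J$, so a single $\kappa<1$ works whenever $g^{-1}F_\infty\in-I$.

Normalize so that $F_\infty\in-g_0I$. Then $F_\infty\in-g_mI$ for all $m$, and
\[\lambda(g_{m+1}I)\leq\lambda(g_mI')\leq\kappa\lambda(g_mJ)\leq\kappa\lambda(g_mI).\]
By \eqref{eq:box}, the nested compact sets $\overline{g_mI}$ intersect in a single flag $F$. It lies in every $g_mI$ by Lemma~\ref{lem:proper}, and in particular $F_\infty\in\comp(F)$. The endpoints of $g_{m+1}I$ lie in $g_mI$, so they converge to $F$.
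\end{proof}

\section{Polygon presentations}

Fix a right-angled fundamental polygon $\Pi$. For a tile $\tau$, let $E_\tau$ be the set of endpoints of the walls containing its sides. For a side $s$ of a tile, let $E_s$ be the set of endpoints of the wall containing $s$ and of the walls through the vertices of $s$ in $\mathbb H^2$. It has at most six elements, and it lies in $E_\tau$ for both tiles $\tau$ adjacent to $s$.

\begin{Def}\label{def:presentation}
A \emph{presentation} of $\rho\colon\Gamma\to G$ \emph{modeled on $\Pi$} is an increasing map $\xi_0\colon E_\Pi\to\cF$ such that, for every side $s$ of $\Pi$,
\begin{equation}\label{eq:pairing}
\xi_0(z)=\rho(\gamma_s)\,\xi_0(\gamma_s^{-1}z)\qquad\text{for all }z\in E_s.
\end{equation}
\end{Def}

If $\Pi$ has no vertices in $\mathbb H^2$, this is a Schottky presentation in the sense of \cite{BTmax,BT}.

\begin{Rem}
For $G=\PGL(n,\bR)$, one need not know $\rho$ in advance. Suppose that elements $\rho(\gamma_s)$ satisfying \eqref{eq:pairing} are given, mutually inverse for paired sides. The product of the four elements around a vertex fixes the cycle of four flags attached to the two walls through that vertex. It is trivial because $L_+=A$ acts freely on $\Up$. So the relations of $\Gamma$ hold automatically.
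\end{Rem}

\subsection{From one tile to the whole tiling}

\begin{Prop}\label{prop:local}
A presentation extends to an equivariant increasing map $\xi\colon E\to\cF$.
\end{Prop}
\begin{proof}
For a tile $\tau=\gamma\Pi$, define an increasing map on $E_\tau$ by $\xi_\tau(\gamma z)=\rho(\gamma)\xi_0(z)$. By \eqref{eq:pairing}, the maps of two tiles sharing a side $s$ agree on $E_s$. We claim that for every convex finite union of tiles $K$, the maps $\xi_\tau$ with $\tau\subset K$ fit together into an increasing map $\xi_K$ on $E_K=\bigcup_{\tau\subset K}E_\tau$. By Lemma~\ref{lem:walls}(ii), this proves the proposition.

We use induction on the number of tiles. If there is more than one, some wall $\ell$ meets the interior of $K$ and cuts it into smaller convex unions $K_1,K_2$. Let $\alpha_1,\alpha_2$ be the closed arcs of $\RP1$ on the corresponding sides of $\ell$. The segment $K\cap\ell$ is a union of sides, each shared by a tile of $K_1$ and a tile of $K_2$.

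Let $z\in E_{K_2}\cap\alpha_1$. We show that $z\in E_s$ for one of these sides $s$. This is clear if $z$ is an endpoint of $\ell$. Otherwise, $z$ is an endpoint of a wall $\ell'$ which meets $K_2$ and crosses $\ell$ at a vertex $v$. Suppose that $v\notin K$. By convexity, some half-plane contains $K$ and misses $v$. Its wall crosses both $\ell$ and $\ell'$ away from $v$, which produces a triangle with three right angles. This is impossible. Hence $v$ is a vertex of a side $s\subset K\cap\ell$, and $z\in E_s$.

It follows that $z\in E_{K_1}$ and $\xi_{K_1}(z)=\xi_{K_2}(z)$. The same holds with the indices exchanged. So $\xi_K$ is well defined, and $E_K\cap\alpha_i\subset E_{K_i}$ for $i=1,2$. Thus $\xi_K$ is increasing on each $E_K\cap\alpha_i$. Both sets contain the endpoints of $\ell$, so $\xi_K$ is increasing by the gluing rule.
\end{proof}

\subsection{Positive representations}

If $\xi$ is increasing and $\alpha=(a,b)$ is an open arc whose distinct endpoints lie in the domain of $\xi$, we write $I(\alpha)=\ival{\xi(a)}{\xi(b)}$. For lattices, the following extension result is known \cite{GLW,FTWZ}.

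\begin{Prop}\label{prop:extension}
Let $E'\subset\RP1$ be a nonempty $\Gamma$-invariant set which contains all parabolic points and meets every gap. An equivariant increasing map $\xi\colon E'\to\cF$ has a unique increasing extension to $E'\cup\Lambda$, and the extension is equivariant. Each conical point $z$ has a neighborhood basis of arcs $\alpha_m$ such that $I(\alpha_m)$ shrinks to $\xi(z)$. In particular, $\xi$ is continuous at $z$.
\end{Prop}
\begin{proof}
An open arc with endpoints in $\Lambda$ either meets $\Lambda$ or is a gap. In both cases it contains infinitely many points of $E'$. Let $z$ be conical, with $y,z',\gamma_m$ as in Section~\ref{sec:polygons}. We can then choose arcs $z'\in\alpha'\Subset\alpha$ with endpoints in $E'$ and $y\notin\overline\alpha$. Along a subsequence, $z\in\gamma_m\alpha'$ and $\gamma_{m+1}\alpha\Subset\gamma_m\alpha'$. The arcs $\alpha_m=\gamma_m\alpha$ form a neighborhood basis of $z$. By Proposition~\ref{prop:contraction}, the intervals $I(\alpha_m)$ shrink to a flag $F$ contained in all of them.

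Thus $F$ is the only flag which lies in $I(\beta)$ for all arcs $\beta\ni z$ with endpoints in $E'$. We are forced to set $\xi(z)=F$. This definition is equivariant, and it agrees with the given value if $z\in E'$. To check that the extension is increasing on a triple, surround each of its points outside $E'$ by a small arc with endpoints in $E'$, and insert these points one at a time using the gluing rule. Continuity at $z$ follows from Lemma~\ref{lem:shrink}.
\end{proof}

For lattices, Lemma~\ref{lem:lift} and Proposition~\ref{prop:extension} show that our notion of positive representation agrees with that of \cite{GLW} in the closed case and that of \cite{FG} in the punctured case.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:local} and~\ref{prop:extension}, a presentation extends to an equivariant increasing map $\xi$ on $E\cup\Lambda$. We call $\xi|_\Lambda$ the \emph{boundary map} of the presentation. Its projection to $G/P$ is positive.

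Conversely, lift an equivariant positive map to an equivariant increasing map $\xi\colon\Lambda\to\cF$. It suffices to extend $\xi$ to $E$, since the restriction to $E_\Pi$ is then a presentation. For a lattice there is nothing to do.

Otherwise, let $(y,z)$ be a gap, and let $\delta$ be the generator of its stabilizer which attracts towards $z$. Normalize $\xi(y)=F_0$ and $\xi(z)=F_\infty$, so that $l=\rho(\delta)\in L_+$. For a third limit point $p$, we have $\xi(p)=v^{-1}F_0$ with $v\in\Up$. Since $(z,\delta p,p)$ is a cycle, \eqref{eq:chart} gives $lvl^{-1}v^{-1}\in\Up$.

Let $\sigma$ be the automorphism of $U$ acting by $(-1)^j$ on the $2j$-eigenspace of $\operatorname{ad}Z$. The antiautomorphism $x\mapsto\sigma(x)^{-1}$ commutes with conjugation by $L$ and fixes each $\exp c_\alpha$ pointwise, so it preserves $\Up$. Hence $u=\sigma(v)^{-1}$ satisfies $u\in\Up$ and $u^{-1}lul^{-1}\in\Up$. This says that $(l^juF_0)_{j\in\mathbb Z}$ is an increasing sequence in $\ival{F_0}{F_\infty}$.

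The points of $E$ in the gap form an increasing sequence $(e_j)_{j\in\mathbb Z}$ with $\delta e_j=e_{j+r}$ for some $r\geq1$. Put $\xi(e_0)=uF_0$, and choose $\xi(e_1),\dots,\xi(e_{r-1})$ in increasing order in $\ival{uF_0}{luF_0}$. Do this for one gap in each orbit and extend equivariantly. The resulting map is increasing by the gluing rule.
\end{proof}

The proof shows that every equivariant positive map on $\Lambda$ comes from a presentation.

Now let $\Pi$ be the right-angled $(8g-4)$-gon of a closed surface. Each wall covers a closed geodesic, so every $z\in E$ is the attracting point of a unique primitive element $\delta_z\in\Gamma$. Recall that an element of $G$ has at most one attracting fixed point in $G/P$.

\begin{Cor}\label{cor:closed}
A representation $\rho$ of a closed surface group of genus $g$ is positive if and only if the $16g-8$ elements $\rho(\delta_z)$, $z\in E_\Pi$, have attracting fixed points in $G/P$ which form a positive tuple in the cyclic order of $E_\Pi$.
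\end{Cor}
\begin{proof}
Let $\rho$ be positive and let $\alpha$ be a small arc around $z$. Then $\rho(\delta_z)I(\alpha)\Subset I(\alpha)$, so $\xi(z)$ is attracting by Proposition~\ref{prop:contraction}. Conversely, the attracting fixed points define an equivariant map $E\to G/P$ which is positive on $E_\Pi$. Its increasing lift over $E_\Pi$ satisfies \eqref{eq:pairing}, by the uniqueness in Lemma~\ref{lem:lift} applied to the six points of $E_s$.
\end{proof}

\section{Fundamental domains}

Let $X=G/Q$, where $Q$ has finite index in a proper parabolic subgroup. This is a compact semialgebraic manifold on which $G$ acts semialgebraically.

\subsection{Balanced thickenings}

\begin{Def}
A \emph{thickening} is a closed $P_+$-invariant set $T\subset X$. We write $T(gF_\infty)=gT$, and $T(O)=\bigcup_{F\in O}T(F)$ for $O\subset\cF$. The thickening is \emph{balanced} if every fixed point of $A$ in $X$ lies in exactly one of $T(F_0)$ and $T(F_\infty)$.
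\end{Def}

Let $N\supset U$ be the unipotent radical of the standard minimal parabolic subgroup. By the Bruhat decomposition, $X$ consists of finitely many $N$-orbits, each containing one fixed point of $A$. A thickening is a union of such orbits and is therefore semialgebraic. Its $A$-fixed points form an ideal for the Bruhat order, and our condition is that this ideal be balanced, as in \cite{KLP,ST}. The next lemma follows \cite{KLP}.

\begin{Lem}\label{lem:thick}
Let $T$ be balanced. Then $X-T(F)=T(\comp(F))$ for every $F\in\cF$. If $O\subset\cF$ is open, then so is $T(O)$.
\end{Lem}
\begin{proof}
The closure of every $A$-orbit in $X$ contains a fixed point. Hence the closed $A$-invariant set $T(F_0)\cap T(F_\infty)$ is empty, and $T(F)$ is disjoint from $T(\comp(F))$.

Let $x\notin T(F_\infty)$. Write $x=unx_0$ with $u\in U$, $n\in N\cap L^\circ$ and $x_0$ fixed by $A$. Then $x_0\notin T(F_\infty)$, so $x_0\in T(F_0)$. Since $n$ fixes $F_0$, we get $x\in T(uF_0)$.

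Finally, if $x\in T(F)$ with $F\in O$, then $gx\in T(gF)\subset T(O)$ for all $g$ near $1$.
\end{proof}

\subsection{Halfspaces}

\begin{Def}
A \emph{system of halfspaces} is a $G$-equivariant assignment of an open set $\Half(I)\subset X$ to each interval $I$, such that
\begin{enumerate}[label=(H\arabic*)]
\item $X-\Half(I)=\cHalf(-I)$;
\item $J\Subset I$ implies $\cHalf(J)\subset\Half(I)$.
\end{enumerate}
It \emph{encloses} a thickening $T$ if $T(I)\subset\Half(I)$ for all $I$.
\end{Def}

Let $I_0=\ival{F_0}{F_\infty}$ and $S=\{g\in G\mid gI_0\Subset I_0\}$. This is an open semigroup with $L_+S=S$. Since $wI_0=-I_0$, we have $wSw=S^{-1}$. For $t>0$, it contains
\[s_t=\varphi\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\]
and $s_t\to1$ as $t\to0$.

\begin{Lem}\label{lem:monotone}
In a system of halfspaces, $J\sqsubseteq I$ implies $\Half(J)\subset\Half(I)$.
\end{Lem}
\begin{proof}
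Write $J=gI_0$. Then $gs_tI_0\Subset I$, so $gs_t\cHalf(I_0)\subset\cHalf(I)$. Letting $t\to0$ gives $\cHalf(J)\subset\cHalf(I)$. By (H1), every halfspace is the interior of its closure.
\end{proof}

\begin{Lem}\label{lem:criterion}
Let $C\subset X$ be a closed set such that $SC\subset C$, $C\cup wC=X$, and $C\cap wC$ has empty interior. Then $\Half(gI_0)=g\Int C$ is a system of halfspaces, and $\cHalf(I_0)=C$.
\end{Lem}
\begin{proof}
The set $SC$ is open, so it lies in $H=\Int C$. If $x\in H$, then $s_t^{-1}x\in C$ for small $t$. Hence $H=SC$. This set is $L_+$-invariant, so $\Half$ is well defined. Since $s_tx\to x$, we have $\overline H=C$, and (H2) is the inclusion $SC\subset H$.

The open sets $H$ and $wH$ are disjoint, so $H$ misses $wC=\overline{wH}$. Conversely, $X-wC$ is an open subset of $C$ and so lies in $H$. This proves (H1).
\end{proof}

The idea of the construction is to assign an undecided point $x$ to one side by comparing the sizes of $Sx$ and $Swx$. To stay within semialgebraic sets, we measure size by the total preorder $\preceq$ of Lemma~\ref{lem:order}, whose strict part is denoted $\prec$.

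\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $T$ be balanced and put $Y=T(I_0)$, so that $wY=T(-I_0)$. By Lemma~\ref{lem:thick}, these are disjoint open sets. Moreover $SY\subset Y$ and $S^{-1}wY\subset wY$. Let $R=X-(Y\cup wY)$.

We first show that no element of $S$ fixes a point of $R$. Let $g\in S$ and $gx=x$. Since $g^{-1}(-I_0)\Subset-I_0$, Proposition~\ref{prop:contraction} shows that $g^{-m}(-I_0)$ shrinks to a flag $F\in-I_0$. If $x\in T(F)$, then $x\in wY$. If not, then $x\in T(F')$ for some $F'\in\comp(F)$. By Lemma~\ref{lem:shrink}, $F'\in g^{-m}I_0$ for large $m$, and so $x=g^mx\in Y$.

Now define the semialgebraic set
\[B=Y\cup\{x\in R\mid Sx\prec Swx\}.\]
It is disjoint from $wB$. If $y\in Sx$, then $wx\in Swy$, and hence
\begin{equation}\label{eq:futures}
Sy\subset Sx\qquad\text{and}\qquad Swx\subset Swy.
\end{equation}
This gives $SB\subset B$. Indeed, let $x\in B\cap R$ and $y\in Sx$. Then $y\notin wY$, and if $y\in R$ we have $Sy\preceq Sx\prec Swx\preceq Swy$.

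The complement $W$ of $B\cup wB$ consists of the points $x\in R$ for which $Sx$ and $Swx$ are equivalent under the preorder. Suppose that $W$ has an interior point $x$. Then $y=s_{2t}x\in W$ for small $t>0$. By \eqref{eq:futures},
\[Sx\preceq Swx\preceq Swy\preceq Sy,\]
so $Sx-Sy$ has empty interior by Lemma~\ref{lem:order}. The open set $Sx\cap S^{-1}y$ contains $s_tx$, and must therefore meet $Sy$. It follows that $y\in Sy$. This is impossible because $y\in R$. Hence $W$ has empty interior.

Let $C=\overline B$. We have shown that $SC\subset C$ and $C\cup wC=X$. The set $C\cap wC$ lies in $(C-B)\cup w(C-B)$, which has smaller dimension than $X$ because $B$ is semialgebraic. Lemma~\ref{lem:criterion} now gives a semialgebraic system. It encloses $T$ since $Y$ is an open subset of $C$.

For the converse, let $\Half$ be a system and define a thickening by
\[T(F)=\bigcap_{I\ni F}\cHalf(I).\]
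By (H2), $\Half$ encloses $T$. For $r>0$, let $J_r=\ival{F_r}{F_{-r}}$. Since $F_\infty\in J_r$ and $F_0\in-J_r$, the sets $T(F_\infty)$ and $T(F_0)$ are disjoint.

Let $I=\ival{vF_0}{uF_0}$ be any interval containing $F_\infty$. For large $r$, the element of $\exp(\bR Z)$ which conjugates $n_r$ to $n_1$ conjugates $u$ and $v$ close to $1$. Hence $n_ru$ and $v^{-1}n_r$ lie in $\Up$, and $J_r\Subset I$ by \eqref{eq:chart}. Applying $w$, we see that $-J_r$ is strictly nested in any given interval around $F_0$ when $r$ is small.

The group $\exp(\bR Z)\subset A$ permutes the $J_r$ transitively. By (H1), a fixed point of $A$ thus lies in all the $\cHalf(J_r)$ or in all the $\cHalf(-J_r)$. It therefore lies in $T(F_\infty)$ or $T(F_0)$, and $T$ is balanced.

Any other enclosed balanced thickening $T'$ satisfies $T'\subset T$. Taking complements with Lemma~\ref{lem:thick} gives $T\subset T'$.
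\end{proof}

\subsection{Fundamental domains in flag manifolds}

Fix a system $\Half$ enclosing a balanced thickening $T$, and a presentation of $\rho$, extended to $\xi\colon E\cup\Lambda\to\cF$. We let $\Gamma$ act on $X$ through $\rho$. All arcs in this subsection have endpoints in $E\cup\Lambda$. Those containing a given limit point form a neighborhood basis of it.

Write $\Half(\alpha)$ for $\Half(I(\alpha))$, and $\Half(h)$ for the halfspace of the arc at infinity of a half-plane $h$. The interval $I_s$ of Theorem~\ref{thm:C} is that of the arc of $h_s$, so $D=X-\bigcup_s\Half(h_s)$. Define
\begin{equation}\label{eq:Omega}
K_z=\bigcap_{\alpha\ni z}\cHalf(\alpha),\qquad\Omega=X-\bigcup_{z\in\Lambda}K_z.
\end{equation}
By a \emph{locally finite fundamental domain} we mean a closed subset of $\Omega$ whose translates form a locally finite cover of $\Omega$, and whose interior meets no other translate.

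\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $C\subset\Omega$ be compact. By Lemma~\ref{lem:monotone}, the intersection defining $K_z$ is directed, so each $z\in\Lambda$ lies in an arc whose closed halfspace misses $C$. Cover $\Lambda$ by finitely many such arcs $\alpha_i$. The closed set $\bigcup_i\cHalf(\alpha_i)$ contains every $K_z$ and misses $C$. In particular, $\Omega$ is open.

We claim that
\begin{equation}\label{eq:finite}
\text{only finitely many half-planes $h\not\supset\Pi$ satisfy }\cHalf(h)\cap C\neq\emptyset.
\end{equation}
Indeed, the walls are locally finite, so a sequence of distinct half-planes not containing $\Pi$ has a subsequence converging to a point $z\in\RP1$. Every wall contains a translate of a side of $\Pi$, so $z\in\Lambda$. The arcs of these half-planes then eventually lie in some $\alpha_i$, and their closed halfspaces miss $C$.

Next, Lemmas~\ref{lem:walls}(i) and~\ref{lem:monotone} show that $D$ misses $\Half(-h)$ whenever $\Pi\subset h$. By (H1) and equivariance,
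\begin{equation}\label{eq:sides}
\gamma\Pi\subset h\quad\Longrightarrow\quad\gamma D\subset\cHalf(h).
\end{equation}
If $\gamma\neq1$, choose $h$ with $\gamma\Pi\subset h$ and $\Pi\subset-h$. Then $\Int D\subset\Half(-h)$, so $\Int D$ misses $\gamma D$.

A tile is determined by the set of half-planes which contain it but do not contain $\Pi$. If $\gamma D$ meets $C$, then by \eqref{eq:sides} the set belonging to $\gamma\Pi$ is a subset of the finite set in \eqref{eq:finite}. So only finitely many translates of $D$ meet $C$.

To see that the translates cover $\Omega$, let $x\in\Omega$. For a tile $\tau$, let $\nu(\tau)$ be the number of half-planes $h\not\supset\tau$ with $x\in\Half(h)$. It is finite by \eqref{eq:finite}. Choose $\tau=\gamma\Pi$ with $\nu(\tau)$ minimal. If $x\notin\gamma D$, then $x\in\Half(\gamma h_s)$ for some side $s$. The tile $\tau'$ across $\gamma s$ is separated from $\tau$ by that one wall only, and $x\notin\Half(-\gamma h_s)$. Hence $\nu(\tau')=\nu(\tau)-1$, a contradiction.

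Thus $D\cap\Omega$ is a locally finite fundamental domain. If $\gamma_1D,\dots,\gamma_rD$ are the translates meeting $C$, then any $\gamma$ with $\gamma C\cap C\neq\emptyset$ is one of the $\gamma_j\gamma_i^{-1}$. So the action is properly discontinuous.

Suppose that $\xi$ is continuous on $\Lambda$. Then each $z\in\Lambda$ lies in arcs $\alpha_m$ for which $I(\alpha_m)$ shrinks to $\xi(z)$. For conical points this is Proposition~\ref{prop:extension}. For parabolic points it follows from continuity, since $\Lambda$ accumulates at them from both sides. The inclusion $T(\xi(z))\subset K_z$ holds because $\Half$ encloses $T$. If $x\notin T(\xi(z))$, then $x\in T(F')$ for some $F'\in\comp(\xi(z))$. By Lemma~\ref{lem:shrink}, $F'\in-I(\alpha_m)$ for large $m$. Hence $x\in\Half(-I(\alpha_m))$ and $x\notin K_z$. We conclude that $K_z=T(\xi(z))$.

Finally, if $\Gamma$ has no parabolic elements, then every $z\in\Lambda$ is conical, so $\xi$ is continuous. Such a point is not in the closure of $\Pi$, and so it lies in the open arc of some $h_s$. By (H2), $K_z\subset\Half(h_s)$. Therefore the compact set $D$ lies in $\Omega$.
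\end{proof}

\begin{Rem}
If $\xi$ is continuous, the map $X-\Omega\to\Lambda$ sending $T(\xi(z))$ to $z$ is continuous and open. A compact connected manifold with finite fundamental group has no continuous open map to a circle or a Cantor set. So $\Omega$ is nonempty when $X$ is such a manifold. This applies to all the spaces in Theorem~\ref{thm:D} with $n\geq3$.
\end{Rem}

\subsection{Polyhedral halfspaces in even dimension}

From now on, $G=\PGL(n,\bR)$ with Lusztig's positive structure. We take $P$ lower triangular, so that $F_0$ is the standard flag and $I_0$ is the standard interval of \cite{BT}. Then $S$ consists of the classes of totally positive matrices \cite[Section 3.2]{BT}, and we may assume $(wv)_i=(-1)^{n-i}v_{n+1-i}$.

For $v\neq0$, let $\var^-(v)$ and $\var^+(v)$ be the least and greatest numbers of sign changes obtained by giving signs to the zero coordinates. We write $\var(v)$ if there are no zero coordinates. Then
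\begin{equation}\label{eq:var}
\var^+(wv)=n-1-\var^-(v),\qquad\var^+(gv)\leq\var^-(v)\quad(g\in S).
\end{equation}
The inequality is the variation diminishing property \cite[Theorem 3.3]{Pin}. Its equality case says the following. If $g$ is a totally positive matrix, $v$ and $gv$ have no zero coordinate, and $\var(gv)=\var(v)$, then the first coordinates of $v$ and $gv$ have the same sign.

A point of a flag manifold $X$ is \emph{generic} if all Pl\"ucker coordinates of its subspaces are nonzero. A \emph{chamber} is the set of generic points with prescribed signs of these coordinates, up to a common sign for each unoriented subspace. A system is \emph{polyhedral} if $\cHalf(I_0)$ is the closure of a union of chambers.

\begin{Lem}\label{lem:chambers}
Let $B$ be a union of chambers such that every generic point lies in exactly one of $B$ and $wB$. Suppose that $gx\in B$ whenever $x\in B$, $g\in S$ and $gx$ is generic. Then $\overline B=\cHalf(I_0)$ for a polyhedral system.
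\end{Lem}
\begin{proof}
Generic points are open and dense. Hence $S\overline B\subset\overline B$ and $\overline B\cup w\overline B=X$, and $\overline B\cap w\overline B$ contains no generic point. Apply Lemma~\ref{lem:criterion}.
\end{proof}

We need a substitute for the sign variation of a subspace. For $0\leq m\leq n$, put
\[C_m=\{[v]\in\RP{n-1}\mid\var^-(v)<m\},\qquad O_m=\{[v]\in\RP{n-1}\mid\var^+(v)<m\}.\]
The set $C_m$ is closed and contains $O_m$. By \eqref{eq:var}, $SC_m\subset O_m$ and $w(\RP{n-1}-C_m)=O_{n-m}$.

Let $\omega$ generate $H^1(\RP{n-1};\mathbb Z/2)$. For $Y\subset\RP{n-1}$, the \emph{index} $\ind Y$ is the least $j\geq0$ such that $\omega^j$ vanishes on $Y$. It is monotone under inclusion, invariant under $G$, and satisfies $\ind\pr V=\dim V$. For a generic subspace $V$, define
\[r_m(V)=\ind(\pr V\cap C_m).\]

\begin{Prop}\label{prop:index}
Let $V$ be a generic subspace of dimension $d$.
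\begin{enumerate}
\item $r_m(V)$ depends only on the chamber of $V$.
\item $r_m(gV)\geq r_m(V)$ if $g\in S$ and $gV$ is generic.
\item $r_m(V)+r_{n-m}(wV)=d$.
\item $r_m(V)\geq\dim(V\cap F^{(m)})$ for every $F\in I_0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) The coordinate hyperplanes cut the unit sphere of $V$ into a regular cell complex, whose face poset is the poset of nonzero sign vectors of $V$. This poset is determined by the signs of the Pl\"ucker coordinates \cite[Chapters 3 and 4]{OM}. Passing to barycentric subdivisions, the spheres of two subspaces in one chamber are related by a homeomorphism which preserves sign vectors and commutes with $-1$. The induced map of projective spaces preserves $\omega$, the class of the double cover. This proves (i), and also the same statement for $\ind(\pr V\cap O_m)$.

(ii) We have $g(\pr V\cap C_m)\subset\pr(gV)\cap O_m\subset\pr(gV)\cap C_m$.

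(iii) For small $t$, the subspace $s_tV$ lies in the chamber of $V$. The inclusions in (ii) with $g=s_t$ therefore give $r_m(V)=\ind(\pr V\cap O_m)$. Applying this to $wV$, we find that $r_{n-m}(wV)$ is the index of $\pr V-K$, where $K$ is the subcomplex $\pr V\cap C_m$.

Let $0\leq i\leq d-1$. With coefficients in $\mathbb Z/2$, Poincar\'e--Lefschetz duality identifies the image of $H_i(\pr V-K)\to H_i(\pr V)$ with the kernel of $H^{d-1-i}(\pr V)\to H^{d-1-i}(K)$. So $\omega^i$ is nonzero on $\pr V-K$ exactly when $\omega^{d-1-i}$ vanishes on $K$. This means that $\ind(\pr V-K)=d-\ind K$.

(iv) Choose $F'\in\ival F{F_\infty}$ and $g\in S$ with $gI_0=\ival F{F'}$. Since $\pr F_0^{(m)}\subset C_m$, we have $\pr F^{(m)}\subset C_m$. Hence $\pr(V\cap F^{(m)})\subset\pr V\cap C_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D} for even $n$]
Let $X$ be the manifold of flags $x=(V_1\subset\dots\subset V_k)$ with $\dim V_i=d_i$, and let $T$ be balanced. Consider integer matrices $M=(M_{i,m})$ with $1\leq i\leq k$ and $0\leq m\leq n$, ordered entrywise. The involution
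\[M^*_{i,m}=d_i-M_{i,n-m}\]
reverses this order. Some $d_i$ is odd, because otherwise $w$ would fix a coordinate flag and $T$ could not be balanced. Looking at the entry $(i,n/2)$, we see that $M^*\neq M$ for all $M$.

The \emph{position} of $x$ relative to $F$ is the matrix $\pos(x,F)=(\dim V_i\cap F^{(m)})$. There is a set $\cI$ of positions such that $x\in T(F)$ exactly when $\pos(x,F)\in\cI$. By the rank description of Schubert varieties, a position which dominates an element of $\cI$ lies in $\cI$. For coordinate flags, $\pos(wx,F_0)=\pos(x,F_0)^*$. So $\cI$ contains exactly one of $p$ and $p^*$ for every position $p$.

Let $\cJ_0$ be the set of matrices dominating an element of $\cI$. It never contains both $M$ and $M^*$. Indeed, $M\geq p$ and $M^*\geq q$ with $p,q\in\cI$ would give $q^*\geq p$, and hence $q^*\in\cI$. Order the entries in any way, and use the resulting lexicographic order to define
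\[\cJ=\cJ_0\cup\{M\mid M^*\notin\cJ_0\text{ and }M>_{\mathrm{lex}}M^*\}.\]
This set contains exactly one of $M$ and $M^*$ for every $M$. Both sets in the union are upward closed, because the lexicographic order extends the entrywise order.

For generic $x$, put $r(x)=(r_m(V_i))$, and let $B=\{x\text{ generic}\mid r(x)\in\cJ\}$. Proposition~\ref{prop:index}(iii) says that $r(wx)=r(x)^*$. Together with parts (i) and (ii), this verifies the hypotheses of Lemma~\ref{lem:chambers}. By part (iv), every generic point of the open set $T(I_0)$ lies in $B$. Hence $T(I_0)\subset\Int\overline B$, and the system encloses $T$.
\end{proof}

For $X=\RP{2k-1}$, we have $B=\{[v]\mid\var(v)<k\}$, and we recover the halfspaces of \cite{BT}.

\subsection{Polyhedral halfspaces in odd dimension}

\begin{Ex}\label{ex:three}
Describe a complete flag in $\bR^3$ by a vector and a covector annihilating it. The signs $(+,-,-)$ and $(+,+,-)$ define a chamber, which contains the pair $(1,-2,-1)$, $(1,1,-1)$. This chamber is invariant under $w$. By (H1), the manifold of complete flags in $\bR^3$ has no polyhedral system. It does have a balanced thickening, consisting of the flags which share a line or a plane with $F$, and so it has a semialgebraic system.
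\end{Ex}

In $\Gro(2,n)$, the orientation allows us to break such ties.

\begin{proof}[Proof of Theorem~\ref{thm:D} for odd $n$]
Identify $G$ with $\SL(n,\bR)$. Let $V$ be a generic oriented plane, and consider its vectors with no zero coordinate and positive first coordinate. Let $a(V)$ and $b(V)$ be the least and greatest values of $\var$ on them. Call the vectors attaining these values \emph{minimal} and \emph{maximal}. We have $a(V)<b(V)$, since $\var$ changes by one across the line $v_1=0$.

Orient the affine line $\{v_1=1\}\subset V$ so that $v$ precedes $v'$ when $(v,v')$ is a positive basis. On this line, the minimal and maximal vectors form finitely many open intervals. We say that $V$ \emph{starts low} if the first of these intervals consists of minimal vectors. Let $B$ be the set of generic $V$ such that
\[a(V)+b(V)<n-1,\qquad\text{or}\qquad a(V)+b(V)=n-1\text{ and $V$ starts low.}\]
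The signs of the Pl\"ucker coordinates determine the sequence of sign vectors along the line, so $B$ is a union of chambers.

By \eqref{eq:var}, $a(wV)=n-1-b(V)$ and $b(wV)=n-1-a(V)$. So exactly one of $V$ and $wV$ lies in $B$ if $a(V)+b(V)\neq n-1$. If the sum is $n-1$, then $a(V)$ and $b(V)$ have the same parity. All minimal and maximal vectors then have last coordinate of the same sign $\varepsilon$. The map $\varepsilon w\colon V\to wV$ preserves orientation and exchanges minimal with maximal vectors. Hence exactly one of the two planes starts low.

Now let $V\in B$, and let $g$ be totally positive with $gV$ generic. Call $v\in V$ \emph{good} if neither $v$ nor $gv$ has a zero coordinate. Good vectors are dense in $V$, so \eqref{eq:var} gives $a(gV)\leq a(V)$ and $b(gV)\leq b(V)$. Thus $gV\in B$, except possibly when both are equalities and the sum is $n-1$.

In that case, choose a good minimal vector $v$ preceding all maximal vectors of $V$. By the equality case of variation diminishing, $gv$ is minimal. For the same reason, if $v'$ is good and $gv'$ is maximal, then $v'$ is maximal, and so $(gv,gv')$ is a positive basis. Such vectors $gv'$ are dense among the maximal vectors of $gV$, so $gV$ starts low. Lemma~\ref{lem:chambers} finishes the proof.
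\end{proof}

By Theorem~\ref{thm:B}, this system encloses a balanced thickening, and Theorem~\ref{thm:C} applies to it.

\appendix
\section{Comparing semialgebraic sets}\label{app}

We prove the lemma used to construct halfspaces. For general results on definable extensions of partial orders, see \cite{RS}.

\begin{Lem}\label{lem:order}
There is a total preorder $\preceq$ on the semialgebraic subsets of $X$ with the following properties.
\begin{enumerate}
\item If $Y\subset Y'$, then $Y\preceq Y'$. If moreover $Y'-Y$ has nonempty interior, then $Y\prec Y'$.
\item For semialgebraic families $(Y_x)$ and $(Y'_x)$, the set $\{x\mid Y_x\prec Y'_x\}$ is semialgebraic.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $d=\dim X$. The open $d$-simplices of a semialgebraic triangulation form a dense open subset of $X$, which is semialgebraically homeomorphic to an open subset of $(0,1)^d$. It thus suffices to treat subsets of $(0,1)^d$. We use induction on $d$, ordering the subsets of a point by inclusion.

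For $d\geq1$, let $Y^t\subset(0,1)^{d-1}$ be the slice of $Y$ at first coordinate $t$. By (ii) in dimension $d-1$, the interval $(0,1)$ splits into finitely many points and open intervals on which the comparison of $Y^t$ with $Y'^t$ is constant. Compare $Y$ and $Y'$ according to the leftmost open interval on which the slices are not equivalent, and declare them equivalent if there is none.

For any three sets, take a common subdivision and a sample point in each open interval. The comparison is then the lexicographic comparison of the sampled slices, so it is a total preorder. Property (i) follows by induction, since a set with nonempty interior contains a box.

Finally, $Y\prec Y'$ holds exactly when there are $t_1<t_2$ such that $Y^t\prec Y'^t$ for all $t\in(t_1,t_2)$ and $\{t<t_1\mid Y'^t\prec Y^t\}$ has empty interior. This is a first-order condition, so (ii) follows from the Tarski--Seidenberg theorem.
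\end{proof}

\end{document}
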